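\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\centerline{\Large\bf The two-dimensional fractional Boussinesq equations}
\smallskip
\centerline{\Large\bf on the whole critical line, up to a logarithm}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
The two-dimensional Boussinesq equations with viscosity $\Lambda^\alpha$ and thermal diffusion $\Lambda^\beta$ are conjectured to be globally regular on the critical line $\alpha+\beta=1$. The literature covers $\alpha>0.637\ldots$. We prove two results for every $0<\alpha<1$. First, all $H^s$ data, $s>2$, give global solutions if the dissipation is strengthened by logarithmic factors of total power larger than two. These factors may be placed in either equation. Second, with no change in the dissipation, the solution is global whenever
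$\|\theta_0\|_{L^\infty}\log^2(e+\|(u_0,\theta_0)\|_{H^s})$ is below a fixed constant, so the velocity may be exponentially large. The proof uses no corrected vorticity. It pairs the entropy production of the adjoint vorticity equation with a weighted bound for the thermal dissipation. The conjecture for the unmodified system with large temperature is not settled here.

\medskip
{\bf AMS Subject Classification 2020:} 35Q35; 35B65; 76D03.

\section{Introduction}

We study the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu+u\cdot\nabla u+L_1u+\nabla p=\theta e_2,\qquad \nabla\cdot u=0,\\
\partial_t\theta+u\cdot\nabla\theta+L_2\theta=0,\\
u(0)=u_0,\quad\theta(0)=\theta_0,
\end{cases}
\qquad x\in\RR^2,
\end{equation}
for a velocity $u$, a pressure $p$ and a temperature $\theta$. The main case is $L_1=\Lambda^\alpha$, $L_2=\Lambda^\beta$, where $\Lambda=(-\Delta)^{1/2}$ and
\begin{equation}\label{crit}
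0<\alpha<1,\qquad \alpha+\beta=1.
\end{equation}
We also allow logarithmic factors. For $\gamma_1,\gamma_2\ge0$ put $\gamma=\gamma_1+\gamma_2$ and
\[
m_1(\nu)=\nu^\alpha\log^{\gamma_1}(e+\nu),\qquad
m_2(\nu)=\nu^\beta\log^{\gamma_2}(e+\nu),
\]
and define
\begin{equation}\label{Ldef}
L_if(x)=\int_{\RR^2}\big(f(x)-f(x+z)\big)k_i(z)\,dz,\qquad
k_i(z)=c_i\frac{m_i(1/|z|)}{|z|^2}.
\end{equation}
The constants $c_1,c_2$ are those in the integral formulas for $\Lambda^\alpha,\Lambda^\beta$. The symbol of $L_i$ is comparable to $m_i(|\xi|)$, and $\gamma=0$ gives exactly $L_1=\Lambda^\alpha$, $L_2=\Lambda^\beta$.

The vorticity $\omega=\partial_1u_2-\partial_2u_1$ solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega+L_1\omega=\partial_1\theta .
\end{equation}
The maximum principle bounds $\theta$, but the source in \eqref{vort} has one more derivative. On the line \eqref{crit} the two dissipations together have just enough order to recover it. The difficulty is to use both at once while the drift is large.

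\subsection{Historical context}
Hmidi, Keraani and Rousset \cite{HKR1,HKR2} settled the endpoints $(\alpha,\beta)=(1,0)$ and $(0,1)$ by combining $\omega$ with a singular integral of $\theta$. Inside the line, large-data regularity was proved for $\alpha>0.913\ldots$ by Jiu, Miao, Wu and Zhang \cite{JMWZ}, for $\alpha>0.798\ldots$ by Stefanov and Wu \cite{SW}, and for $\alpha>\frac{10}{13}$ by Wu, Xu, Xue and Ye \cite{WXXY}. For $\alpha>\frac23$, see Hadadifard and Stefanov \cite{HS} and the small-temperature theorem of Stefanov, Wu, Xu and Ye \cite{SWXY}. The closest work is that of Li, Wu, Xu and Ye \cite{LWXY}, who use a quadratic normal form to reach
\[
\alpha>\alpha_0=\frac{\sqrt{57}-5}{4}=0.637\ldots .
\]

These interior results all subtract from $\omega$ a term of the type $\partial_1\Lambda^{-\alpha}\theta$, and so rely on viscosity being the stronger dissipation. For $\alpha\le0.6$, the results of \cite{CV,SWXY2026} require $\alpha+\beta$ to exceed one by a positive amount that depends on $\alpha$. For instance, on the diagonal \cite{SWXY2026} needs $\alpha=\beta\ge0.605\ldots$, whereas the critical value is $\frac12$.

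\subsection{Main contributions and method}
Both of our theorems hold at every point of \eqref{crit}.

\begin{theorem}[Arbitrary data]\label{thm1}
Assume \eqref{crit} and $\gamma_1+\gamma_2>2$. Let $s>2$ and $(u_0,\theta_0)\in H^s(\RR^2)$ with $\nabla\cdot u_0=0$. Then \eqref{sys} has a unique global solution with
\begin{equation}\label{class}
\begin{aligned}
u&\in C([0,T];H^s)\cap L^2(0,T;H^{s+\frac\alpha2}),\\
\theta&\in C([0,T];H^s)\cap L^2(0,T;H^{s+\frac\beta2})
\end{aligned}
\end{equation}
for all $T>0$. Moreover $\sup_{t\ge0}\|\nabla u(t)\|_{L^\infty}<\infty$.
\end{theorem}

\begin{theorem}[Exactly critical dissipation]\label{thm2}
Assume \eqref{crit}, $L_1=\Lambda^\alpha$, $L_2=\Lambda^\beta$ and $s>2$. There is $c=c(\alpha,s)>0$ such that the conclusions of Theorem \ref{thm1} hold for all $(u_0,\theta_0)\in H^s(\RR^2)$ with $\nabla\cdot u_0=0$ and
\begin{equation}\label{small}
\|\theta_0\|_{L^\infty}\log^2\big(e+\|u_0\|_{H^s}+\|\theta_0\|_{H^s}\big)\le c .
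\end{equation}
More generally, if $0\le\gamma\le2$, they hold with $\log^{2-\gamma}$ in place of $\log^2$ and with $c=c(\alpha,\gamma_1,\gamma_2,s)$.
\end{theorem}

The proof has three steps. Suppose that $|\nabla u|\le S$ and $|\theta|\le\Theta$. Let $\lambda$ be the frequency at which the stronger dissipation has rate $S$.

\smallskip
\textbf{1. Entropy of the adjoint solution.} A value of $\omega$ is essentially $\iint K\,\partial_1\theta$, where $K$ solves the adjoint of \eqref{vort}. The total entropy production of $K$ is $O(\log S)$, over a time interval of any length. This gives $\frac\alpha2$ derivatives of $\sqrt K$.

\smallskip
\textbf{2. Thermal dissipation weighted by $K$.} Testing the equation for $\theta^2$ against a mollification of $K$ gives $\frac\beta2$ derivatives of $\theta$ in the weight $K$. The mismatch $L_1-L_2$ and the mollification error are both bilinear in increments of $K$ and $\theta$. Step 1 therefore lets us absorb them.

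\smallskip
\textbf{3. Frequencies above $\lambda$.} When thermal diffusion is stronger, we use a weighted estimate for $\nabla\theta$. When viscosity is stronger, we use the Fisher information of $K$.

\smallskip
The outcome is $\|\nabla u\|_{L^\infty}\lesssim\Theta S\log^{2-\gamma}S$ plus a lower-order term, and a continuity argument concludes.

Several tools come from earlier work. The entropy of a fundamental solution goes back to Nash \cite{Nash}. Adjoint equations are used to obtain regularity by Kiselev and Nazarov \cite{KN} and by Evans \cite{Evans}. The decay of Fisher information under convolution is due to Stam \cite{Stam}. The pointwise identity \eqref{CC} is that of C\'ordoba and C\'ordoba \cite{CC}, and \eqref{CVineq} is a form of the nonlinear lower bound of Constantin and Vicol \cite{CV}. Logarithmically modified kernels are treated in \cite{DKSV}.

\begin{remark}
These results fall short of the full conjecture: they do not cover $\gamma=0$ with large temperature. For $\gamma=0$, Theorem \ref{thm2} adds to \cite{LWXY} only when $\alpha\le\alpha_0$. One logarithm comes from the entropy and one from the Biot--Savart law. Even without them our bound would read $C\Theta S$, so large temperature needs a further idea.
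\end{remark}

\begin{remark}
The constraint $\alpha+\beta=1$ fixes the size of $\nu/(m_1m_2)(\nu)$ in \eqref{gain} and \eqref{layer}. If $\alpha,\beta\in(0,1)$ and $\alpha+\beta>1$, this quotient decays like a power, and the proof of Theorem \ref{thm1} works with $\gamma=0$.
\end{remark}

Section \ref{s2} contains notation and basic bounds. Section \ref{s3} introduces the adjoint weight, and Section \ref{s4} estimates the weighted thermal dissipation. Section \ref{s5} bounds the vorticity, and Section \ref{s6} proves the two theorems.

\section{Preliminaries}\label{s2}

Constants $C,c$ and those implicit in $\lesssim$ depend only on $\alpha,\gamma_1,\gamma_2,s$. In particular, they do not depend on time or on the data. We write $\|\cdot\|_p$ for the $L^p(\RR^2)$ norm, $\langle\cdot,\cdot\rangle$ for the spatial pairing, and
\[
\delta_zf(x)=f(x+z)-f(x),\qquad D_if(x)=\int|\delta_zf(x)|^2k_i(z)\,dz .
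\]
From \eqref{Ldef},
\begin{equation}\label{CC}
2f\,L_if=L_i(f^2)+D_if,\qquad
\langle f,L_ih\rangle=\frac12\iint\delta_zf\,\delta_zh\,k_i\,dz\,dx .
\end{equation}

Put $a=\min\{\alpha,\beta\}$ and fix $b$ with $\max\{\alpha,\beta\}<b<1$. For $0<\nu\le\nu'$,
\begin{equation}\label{index}
(\nu'/\nu)^{a}\le\frac{m_i(\nu')}{m_i(\nu)}\lesssim(\nu'/\nu)^b .
\end{equation}
Consequently
\begin{equation}\label{kint}
\int\min\{1,\nu|z|\}\,k_i(z)\,dz\lesssim m_i(\nu).
\end{equation}

We call the case $\alpha>\beta$, or $\alpha=\beta$ with $\gamma_1\ge\gamma_2$, the \emph{viscous case}, and there we set $(m,n)=(m_1,m_2)$. The remaining case is the \emph{thermal case}, where $(m,n)=(m_2,m_1)$. In both cases $mn=m_1m_2$ and
\begin{equation}\label{ratio}
\frac{m(\nu)}{n(\nu)}\lesssim\frac{m(\nu')}{n(\nu')}\quad(0<\nu\le\nu'),\qquad
n(\nu)\lesssim m(\nu)\quad(\nu\ge1).
\end{equation}

Let $P_\nu f=p_\nu*f$, where $p_\nu(z)=\frac{\nu^2}{2\pi}(1+\nu^2|z|^2)^{-3/2}$ is the Poisson kernel. It is an even probability density and $P_\nu P_\nu=P_{\nu/2}$. Moreover
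\begin{equation}\label{poisson}
|\nabla p_\nu(z)|\lesssim\min\{\nu,|z|^{-1}\}\,p_\nu(z),\qquad
p_\nu(z)\lesssim\frac{k_i(z)}{m_i(\nu)} .
\end{equation}
The second bound follows from \eqref{index}, separately for $\nu|z|\le1$ and $\nu|z|\ge1$.

\subsection{Standing assumptions}\label{standing}
Until Section \ref{s6}, $(u,\theta)$ is a solution on $[0,T]$ that lies in every Sobolev space. Let $q=2$ if $\alpha=\beta$, and $q=4/|\alpha-\beta|$ otherwise. Let $N_0$ be a large constant. We assume that numbers $N\ge N_0$ and $S\ge N^q$ satisfy
\[
\|u_0\|_{H^s}+\|\theta_0\|_{H^s}\le N,\qquad
\sup_{[0,T]}\|\nabla u\|_\infty\le S .
\]
Define $\Theta$, $\lambda$, $\lambda_2$ and $R$ by
\[
\Theta=\|\theta_0\|_\infty+\frac1N,\qquad
m(\lambda)=S,\qquad m_2(\lambda_2)=S,\qquad R=\frac{m(\lambda)}{n(\lambda)} .
\]
Both $\lambda$ and $\lambda_2$ are at least $2$ and lie between $cS$ and $S^{1/a}$. Hence their logarithms are comparable to $\log S$. The choice of $q$ gives
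\begin{equation}\label{sizes}
N\lesssim\Theta\lambda_2,\qquad R\gtrsim1,\qquad
R\gtrsim\lambda^{|\alpha-\beta|/2}\gtrsim N^2\ \text{ if }\alpha\ne\beta .
\end{equation}

\subsection{Basic energy and maximum-principle bounds}

\begin{lemma}\label{basic}
We have $\|\theta(t)\|_\infty\le\Theta$, $\|\theta(t)\|_2\le N$ and
\[
\int_0^T\!\!\int D_2\theta\,dx\,dt\le N^2,\qquad
\int_0^T\|\theta\|_\infty\,dt\lesssim N .
\]
\end{lemma}

\begin{proof}
The first three bounds are the maximum principle and the $L^2$ identity. For the last we follow \cite{CC}. Let $y=\|\theta(t)\|_\infty>0$ be attained at $x$, say with $\theta(x)=y$. In \eqref{Ldef} keep only $r\le|z|\le2r$, where $r=2N/y$. By Cauchy--Schwarz,
\[
L_2\theta(x)\gtrsim r^{-2-\beta}\big(3\pi r^2y-\sqrt{3\pi}\,rN\big)\gtrsim y^{1+\beta}N^{-\beta}.
\]
Thus $y'\le-cy^{1+\beta}N^{-\beta}$ almost everywhere, and $y\lesssim N(1+t)^{-1/\beta}$. This is integrable because $\beta<1$.
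\end{proof}

For $\nu>0$ set $F_\nu(x)=\int p_\nu(z)|\delta_z\theta(x)|^2dz$. By Jensen's inequality and \eqref{poisson},
\begin{equation}\label{F}
|\theta-P_\nu\theta|^2\le F_\nu\lesssim\min\Big\{\Theta^2,\frac{D_2\theta}{m_2(\nu)}\Big\}.
\end{equation}

\begin{lemma}\label{grad}
For every $A\ge1$ there is a constant $C_A$ such that
\begin{equation}\label{gradeq}
(\partial_t+u\cdot\nabla+L_2)|\nabla\theta|^2+AS|\nabla\theta|^2
\le C_A\lambda_2^2\min\{S\Theta^2,D_2\theta\}.
\end{equation}
Furthermore, on $[0,T]$,
\begin{equation}\label{poly}
\|\nabla\theta\|_\infty\lesssim\Theta\lambda_2,\qquad
\|\omega\|_{H^{s-1}}+\|\theta\|_{H^s}\le S^C .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla\theta=(\nabla\theta-P_\nu\nabla\theta)+\nabla p_\nu*\theta$. Since $\nabla p_\nu$ has mean zero, \eqref{poisson} gives
\begin{equation}\label{CVineq}
|\nabla\theta|^2\lesssim\frac{D_2(\nabla\theta)}{m_2(\nu)}+\nu^2F_\nu .
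\end{equation}
Differentiating the temperature equation and using \eqref{CC},
\[
(\partial_t+u\cdot\nabla+L_2)|\nabla\theta|^2+D_2(\nabla\theta)\le2S|\nabla\theta|^2 .
\]
Apply \eqref{CVineq} with $\nu=B\lambda_2$, so that $m_2(\nu)\ge B^aS$. For $B=B(A)$ large, this and \eqref{F} give \eqref{gradeq}. The maximum principle and \eqref{sizes} then give the first bound in \eqref{poly}.

Integrating \eqref{gradeq} in space and time yields $\int_0^T\|\nabla\theta\|_2^2\,dt\le S^C$. The symbols of $L_1,L_2$ are at least $|\xi|^\alpha,|\xi|^\beta$. Hence \eqref{vort} gives
\[
\frac d{dt}\|\omega\|_2^2\le\|\Lambda^{1-\frac\alpha2}\theta\|_2^2
\le\|\Lambda^{\frac\beta2}\theta\|_2^2+\|\nabla\theta\|_2^2 ,
\]
and $\|\omega\|_2\le S^C$ by Lemma \ref{basic}.

Finally let $Z=\|\Lambda^su\|_2^2+\|\Lambda^s\theta\|_2^2$ and $Z_1=\|\Lambda^{s+\frac\alpha2}u\|_2^2+\|\Lambda^{s+\frac\beta2}\theta\|_2^2$. We use the Kato--Ponce inequality in its homogeneous form \cite{Li},
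\[
\|[\Lambda^s,u\cdot\nabla]f\|_2\lesssim\|\nabla u\|_\infty\|\Lambda^sf\|_2+\|\Lambda^su\|_2\|\nabla f\|_\infty .
\]
It gives $Z'+Z_1\lesssim(S+\|\nabla\theta\|_\infty)Z\le S^CZ$. For $\nu\ge1$, splitting at frequency $\nu$ gives
\[
Z\le\nu^{2s}(\|\omega\|_2^2+\|\theta\|_2^2)+\nu^{-a}Z_1 .
\]
Taking $\nu$ to be a large power of $S$, we obtain $Z'+Z\le S^C$ with a larger $C$. This proves \eqref{poly}.
\end{proof}

\section{The adjoint weight}\label{s3}

Fix $t\in(0,T]$ and $x_0\in\RR^2$. By \eqref{poly} and $s>2$, a H\"older norm of $\omega(t)$ is at most $S^C$. We can therefore choose a smooth probability density $\varphi$, supported in a ball about $x_0$ whose radius is a fixed negative power of $S$, such that
\[
|\omega(x_0,t)-\langle\omega(t),\varphi\rangle|\le1,\qquad\|\varphi\|_\infty\le S^C .
\]
Let $K$ solve, backward in $\tau\in[0,t]$,
\begin{equation}\label{adj}
\partial_\tau K+u\cdot\nabla K=L_1K,\qquad K(t)=\varphi .
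\end{equation}
In reversed time this is a linear drift-diffusion equation with smooth divergence-free drift. So $K$ lies in every Sobolev space, $K\ge0$ and $\|K(\tau)\|_1\le1$. Pairing \eqref{adj} with \eqref{vort} gives
\begin{equation}\label{dual}
|\omega(x_0,t)|\le1+\|\omega_0\|_\infty+\Big|\int_0^t\langle K,\partial_1\theta\rangle\,d\tau\Big| .
\end{equation}

We add a small constant to $K$, which removes any need to control its spatial spread. Set
\[
\mu=N^{-4},\qquad w=K+\mu,\qquad g=\sqrt w,\qquad W=P_\lambda w,\qquad G=\sqrt W .
\]
The function $w$ also solves the equation in \eqref{adj}. Define
\[
I(\tau)=\int\|\delta_zg\|_2^2\,k_1(z)\,dz,\qquad J(h)=\int\frac{|\nabla h|^2}{h}\,dx,
\]
and
\[
E=1+\log\big(1+\|\varphi\|_\infty/\mu\big)\lesssim\log S .
\]

\begin{lemma}[Entropy production]\label{entropy}
$\int_0^tI\,d\tau\le E$.
\end{lemma}

\begin{proof}
Let $\Phi(w)=w\log(w/\mu)-(w-\mu)$. Then $0\le\Phi(w)\le K\log(1+K/\mu)$. For $x,y>0$ one has $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$. Hence, by \eqref{CC},
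\[
\frac d{d\tau}\int\Phi(w)\,dx=\frac12\iint\delta_zw\,\delta_z(\log w)\,k_1\,dz\,dx\ge2I .
\]
Integrate from $0$ to $t$ and use $\int\Phi(w(t))\,dx\le E$.
\end{proof}

\begin{lemma}[Mollified weights]\label{moll}
For $\nu>0$ let $G_\nu=\sqrt{P_\nu w}$. Then
\begin{gather}
\|\delta_zG_\nu\|_2\le\|\delta_zg\|_2,\qquad
\|G_\nu-g\|_2^2\lesssim\frac{I}{m_1(\nu)},\label{hell}\\
J(P_\nu w)\lesssim\nu^2\min\Big\{1,\frac I{m_1(\nu)}\Big\}.\label{Jmoll}
\end{gather}
If $F\ge0$ is bounded and integrable, and $\nu\le\lambda$, then
\begin{equation}\label{change}
\langle w,F\rangle+\langle P_\nu w,F\rangle\lesssim\langle W,F\rangle+\|F\|_\infty\frac I{m_1(\nu)} .
\end{equation}
\end{lemma}

\begin{proof}
The number $G_\nu(x)$ is the norm of $g(x+\cdot)$ in $L^2(p_\nu\,dz)$. The triangle inequality in that space gives the first bound in \eqref{hell}. It also gives $\|G_\nu-g\|_2^2\le\int p_\nu\|\delta_zg\|_2^2\,dz$, and the second bound follows from \eqref{poisson}.

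Since $\nabla p_\nu$ has mean zero,
\[
|\nabla P_\nu w(x)|\lesssim\nu\int p_\nu(z)\,|g(x+z)-G_\nu(x)|\,\big(g(x+z)+G_\nu(x)\big)\,dz .
\]
By Cauchy--Schwarz,
\[
\frac{|\nabla P_\nu w|^2}{P_\nu w}\lesssim\nu^2\int p_\nu(z)|g(x+z)-G_\nu(x)|^2dz .
\]
Integrating in $x$ and using \eqref{poisson} and \eqref{hell} gives $J(P_\nu w)\lesssim\nu^2I/m_1(\nu)$. Also $|\nabla P_\nu w|\lesssim\nu P_\nu K$, so $J(P_\nu w)\lesssim\nu^2\|K\|_1\le\nu^2$.

For \eqref{change}, use $h^2\le2W+2(h-G)^2$ with $h=g$ and $h=G_\nu$, together with \eqref{hell}.
\end{proof}

\begin{lemma}[Equation for $W$]\label{Weq}
We have $\partial_\tau W+u\cdot\nabla W=L_1W+\mathcal C$, where $|\mathcal C|\lesssim SW$ and
\begin{equation}\label{comm}
|\langle\mathcal C,\theta^2\rangle|\lesssim S\Theta\Big(\frac I{m_1(\lambda)}\Big)^{\frac12}\langle w,F_\lambda\rangle^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $P_\lambda$ to the equation for $w$ gives
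\[
\mathcal C(x)=\int M(x,y)w(y)\,dy,\qquad
M(x,y)=\nabla p_\lambda(x-y)\cdot(u(x)-u(y)).
\]
By \eqref{poisson}, $|M(x,y)|\lesssim Sp_\lambda(x-y)$, and so $|\mathcal C|\lesssim SW$. The kernel $M$ is symmetric. Also $\int M(x,y)\,dy=0$, because $\nabla\cdot u=0$. Hence
\[
\langle\mathcal C,\theta^2\rangle=-\frac12\iint M(x,y)\big(w(y)-w(x)\big)\big(\theta^2(y)-\theta^2(x)\big)\,dy\,dx .
\]
Now use $|\delta_z\theta^2|\le2\Theta|\delta_z\theta|$ and $|\delta_zw|=(g(x)+g(x+z))|\delta_zg|$. Cauchy--Schwarz and \eqref{poisson} give \eqref{comm}.
\end{proof}

\section{The weighted thermal dissipation}\label{s4}

The central quantity is
\[
X=\int_0^t\langle W,D_2\theta\rangle\,d\tau .
\]
It is finite because the solution is smooth. For $0<\nu\le\lambda$ put
\[
H(\nu)=\frac X{m_2(\nu)}+\frac{\Theta^2E}{m_1(\nu)} .
\]
By \eqref{F}, \eqref{change} and Lemma \ref{entropy},
\begin{equation}\label{FH}
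\int_0^t\big(\langle w,F_\nu\rangle+\langle P_\nu w,F_\nu\rangle\big)\,d\tau\lesssim H(\nu).
\end{equation}

\begin{proposition}\label{Xprop}
We have $X\lesssim\Theta^2RE$. Consequently
\begin{equation}\label{gain}
\mathcal B:=\lambda\Big(\frac{E\,H(\lambda)}{m_1(\lambda)}\Big)^{\frac12}
\lesssim\frac{\Theta E\lambda}{n(\lambda)}\lesssim\Theta S\log^{1-\gamma}S .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{CC}, $(\partial_\tau+u\cdot\nabla+L_2)\theta^2=-D_2\theta$. Pair this with $W$ and use Lemma \ref{Weq}. Since $\langle W(0),\theta_0^2\rangle\le\Theta^2+\mu N^2\le2\Theta^2$, we get
\begin{equation}\label{Xid}
X\le2\Theta^2+\int_0^t\langle\theta^2,(L_1-L_2)W\rangle\,d\tau+\int_0^t\langle\mathcal C,\theta^2\rangle\,d\tau .
\end{equation}

\emph{The commutator.} Recall that $S=m(\lambda)$. Thus $S(m_1m_2)(\lambda)^{-1/2}=R^{1/2}$ and $S/m_1(\lambda)\lesssim R$. By \eqref{comm}, \eqref{FH} and Lemma \ref{entropy}, the last integral in \eqref{Xid} is at most a constant times
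\[
S\Theta\Big(\frac{E\,H(\lambda)}{m_1(\lambda)}\Big)^{\frac12}\lesssim\Theta(REX)^{\frac12}+\Theta^2RE .
\]

\emph{The two dissipations.} For $i=1,2$ use the bilinear formula in \eqref{CC} for $\langle\theta^2,L_iW\rangle$, with $|\delta_zW|=(G(x)+G(x+z))|\delta_zG|$. By Cauchy--Schwarz, a symmetric set $U$ of increments $z$ contributes at most
\begin{equation}\label{CSU}
C\Theta\,\langle W,D_2\theta\rangle^{\frac12}
\Big(\int_U\|\delta_zG\|_2^2\,\frac{k_i^2}{k_2}\,dz\Big)^{\frac12}.
\end{equation}
We consider three sets $U$.

If $|z|\le1/\lambda$, then \eqref{Jmoll} gives
\[
\|\delta_zG\|_2^2\le\tfrac14|z|^2J(W)\lesssim(\lambda|z|)^2\frac{I}{m_1(\lambda)} .
\]
By \eqref{index}, $k_i^2/k_2\lesssim|z|^{-2}(\lambda|z|)^{-2b}m_i(\lambda)^2/m_2(\lambda)$. Since $b<1$, the integral in \eqref{CSU} is at most $CI\,m_i(\lambda)^2/(m_1m_2)(\lambda)\lesssim RI$.

If $1/\lambda<|z|\le1$, then $k_i^2/k_2\lesssim Rk_1$ by \eqref{ratio}. By \eqref{hell}, the integral is again at most $CRI$.

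If $|z|>1$ and $\alpha=\beta$, then $k_1$ and $k_2$ are comparable, and the same bound holds. If $|z|>1$ and $\alpha\ne\beta$, we do not use \eqref{CSU}. Instead, $\|\delta_zW\|_1\le2$ and \eqref{kint} bound the contribution by $C\Theta\|\theta(\tau)\|_\infty$. By Lemma \ref{basic} and \eqref{sizes}, its time integral is at most $C\Theta N\le C\Theta^2N^2\lesssim\Theta^2R$.

Integrating in time and inserting these bounds in \eqref{Xid}, we find
\[
X\lesssim\Theta(REX)^{\frac12}+\Theta^2RE .
\]
Hence $X\lesssim\Theta^2RE$.

At frequency $\lambda$ we have $R/m_2=m_1/n^2$ and $1/m_1\lesssim m_1/n^2$. Therefore $H(\lambda)\lesssim\Theta^2E\,m_1(\lambda)/n(\lambda)^2$, which is the first inequality in \eqref{gain}. The second follows from $E\lesssim\log S$ and
\[
\frac\lambda{n(\lambda)}=\frac{S\lambda}{m_1(\lambda)m_2(\lambda)}=\frac S{\log^\gamma(e+\lambda)} .\qedhere
\]
\end{proof}

\section{$L^\infty$ estimates for the vorticity}\label{s5}

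\begin{proposition}\label{main}
Under the assumptions of Section \ref{standing}, for all $t\in[0,T]$,
\begin{align}
\|\omega(t)\|_\infty&\lesssim N+\Theta S\log^{1-\gamma}S,\label{omega}\\
\|\nabla u(t)\|_\infty&\le C_*\big(N\log S+\Theta S\log^{2-\gamma}S\big),\label{lip}
\end{align}
where $C_*$ depends only on $\alpha,\gamma_1,\gamma_2,s$.
\end{proposition}

Since $K-P_\lambda K=w-W$, the integral in \eqref{dual} equals $B_1+B_2$, where
\[
B_1=-\int_0^t\langle\partial_1W,\theta\rangle\,d\tau,\qquad
B_2=\int_0^t\langle w-W,\partial_1\theta\rangle\,d\tau .
\]
We estimate these terms in three lemmas.

\subsection{Frequencies below $\lambda$}

\begin{lemma}\label{low}
$|B_1|\lesssim N+\mathcal B$.
\end{lemma}

\begin{proof}
Let $\nu_j=2^{-j}\lambda$, and choose $j_*$ with $1\le\nu_{j_*}<2$. From $P_\nu P_\nu=P_{\nu/2}$,
\[
\langle\partial_1W,\theta\rangle=\sum_{0\le j<j_*}\langle\partial_1P_{\nu_j}w,\theta-P_{\nu_j}\theta\rangle+\langle\partial_1P_{\nu_{j_*}}w,\theta\rangle .
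\]
The last term is at most $C\|\theta\|_\infty$, so its time integral is at most $CN$.

By \eqref{F}, the term with $\nu=\nu_j$ is at most $J(P_\nu w)^{1/2}\langle P_\nu w,F_\nu\rangle^{1/2}$. By \eqref{Jmoll}, Lemma \ref{entropy}, \eqref{FH} and \eqref{index}, its time integral is bounded by
\[
C\nu\Big(\frac{E\,H(\nu)}{m_1(\nu)}\Big)^{\frac12}\lesssim\Big(\frac\nu\lambda\Big)^{1-b}\mathcal B .
\]
Sum the geometric series.
\end{proof}

\subsection{High frequencies in the thermal case}

\begin{lemma}\label{thermal}
In the thermal case, $|B_2|\lesssim\mathcal B$.
\end{lemma}

\begin{proof}
Here $\lambda=\lambda_2$ and $S=m_2(\lambda)$. We first show that
\begin{equation}\label{Y}
Y:=\int_0^t\langle W,|\nabla\theta|^2\rangle\,d\tau\lesssim\lambda^2H(\lambda).
\end{equation}
Since $|\nabla W|\lesssim\lambda W$, we have $|\delta_zW|\lesssim\lambda|z|W$ for $|z|\le1/\lambda$. For $|z|>1/\lambda$ we use
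\[
0\le W(x+z)\le2W(x)+2|\delta_zG(x)|^2,
\]
and $k_2\lesssim Rk_1$, which follows from \eqref{ratio}. Together with \eqref{kint} and Lemma \ref{Weq}, these bounds give
\[
\mathcal C+L_1W-L_2W\le C_1SW+C_1R\int|\delta_zG|^2k_1\,dz .
\]
Pair \eqref{gradeq} with $W$, taking $A=C_1+1$. Using \eqref{hell} and \eqref{poly}, we obtain
\[
\frac d{d\tau}\langle W,|\nabla\theta|^2\rangle+S\langle W,|\nabla\theta|^2\rangle
\lesssim\lambda^2\langle W,D_2\theta\rangle+\Theta^2\lambda^2RI .
\]
Also $\langle W(0),|\nabla\theta_0|^2\rangle\lesssim N^2\lesssim\Theta^2\lambda^2$. Hence $SY\lesssim\lambda^2(X+\Theta^2RE)$. Since $R/S=1/m_1(\lambda)$, this is \eqref{Y}.

Now write $w-W=(g-G)(g+G)$. By Cauchy--Schwarz, \eqref{hell}, \eqref{change} and \eqref{poly},
\[
|B_2|\lesssim\Big(\frac E{m_1(\lambda)}\Big)^{\frac12}\Big(Y+\frac{\Theta^2\lambda^2E}{m_1(\lambda)}\Big)^{\frac12}\lesssim\mathcal B .\qedhere
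\]
\end{proof}

\subsection{High frequencies in the viscous case}
In this case $\theta$ may be rough at frequencies far above $\lambda$, so we use the smoothness of $w$ instead.

\begin{lemma}\label{viscous}
In the viscous case, $|B_2|\lesssim\mathcal B+\Theta S\log^{-\gamma}S$.
\end{lemma}

\begin{proof}
Here $S=m_1(\lambda)$. Use the reversed time $\sigma=t-\tau$, and write $J(\sigma)=J(w)$ and $v=\nabla w/w$.

\smallskip
\emph{Step 1: the Fisher information inequality.}
We have
\[
(\partial_\sigma-u\cdot\nabla+L_1)w=0,\qquad
|(\partial_\sigma-u\cdot\nabla+L_1)\nabla w|\le S|\nabla w| .
\]
Let $\Psi(\xi,h)=|\xi|^2/h$, $V=(\nabla w,w)(x)$ and $V'=(\nabla w,w)(x+z)$. Direct expansion gives
\[
\Psi(V')-\Psi(V)-\nabla\Psi(V)\cdot(V'-V)=w(x+z)|\delta_zv(x)|^2 .
\]
Apply the chain rule to $\Psi(V)$, use \eqref{Ldef}, and integrate in $x$. This yields
\begin{equation}\label{Jeq}
J'+\mathcal D\le2SJ,\qquad
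\mathcal D=\iint w(x+z)|\delta_zv(x)|^2k_1(z)\,dz\,dx .
\end{equation}

For fixed $x$, the mean of $v(x+z)$ under the measure $p_\nu(z)w(x+z)\,dz$ is $\nabla P_\nu w/P_\nu w$. The variance is at most the mean square distance from $v(x)$. Therefore
\[
\int p_\nu(z)\,w(x+z)|v(x+z)|^2dz\le\frac{|\nabla P_\nu w|^2}{P_\nu w}+\int p_\nu(z)\,w(x+z)|\delta_zv|^2dz .
\]
Integrating in $x$ and using \eqref{poisson}, we get $\mathcal D\ge c_0m_1(\nu)(J-J(P_\nu w))$ for some $c_0>0$. Fix a constant $B\ge1$ with $c_0B^a\ge4$. Then \eqref{Jeq} implies
\begin{equation}\label{Jode}
J'+\frac{c_0}2m_1(\nu)J\le c_0m_1(\nu)J(P_\nu w)\qquad\text{for all }\nu\ge B\lambda .
\end{equation}

\smallskip
\emph{Step 2: two consequences.}
By \eqref{Jmoll}, $J(P_\nu w)\le C_2\nu^2$. Put $y=(J/4C_2)^{1/2}$. Whenever $y\ge B\lambda$, taking $\nu=y$ in \eqref{Jode} gives $y'\le-\frac{c_0}8m_1(y)y$. So if $y(\sigma)>B\lambda$, the same holds on $[0,\sigma]$, and
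\[
\sigma\lesssim\int_{y(\sigma)}^\infty\frac{dr}{r\,m_1(r)}\lesssim\frac1{m_1(y(\sigma))} .
\]
In view of \eqref{index}, this proves
\begin{equation}\label{smooth}
J(\sigma)\lesssim r^2\qquad\text{if }r\ge\lambda\text{ and }\sigma\ge1/m_1(r).
\end{equation}

Next take $\nu=B\lambda$ in \eqref{Jode} and use the other bound in \eqref{Jmoll}. This gives $J'+SJ\lesssim\lambda^2I$. If $t>1/S$, then $J(1/S)\lesssim\lambda^2$ by \eqref{smooth}, and Lemma \ref{entropy} yields
\begin{equation}\label{Jint}
\int_{1/S}^tJ\,d\sigma\lesssim\frac{\lambda^2E}{m_1(\lambda)} .
\end{equation}

\smallskip
\emph{Step 3: the estimate of $B_2$.}
The integrand of $B_2$ equals $-\langle\partial_1w,\theta-P_\lambda\theta\rangle$. By \eqref{F}, it is at most $J^{1/2}\langle w,F_\lambda\rangle^{1/2}$ in absolute value. By \eqref{Jint} and \eqref{FH}, the times $\sigma\ge1/S$ contribute at most $C\mathcal B$.

For $\sigma\le1/S$, note that $\langle w,F_\lambda\rangle\lesssim\Theta^2+\mu N^2\lesssim\Theta^2$. Also $\|w-W\|_1\le2$ and $\|\nabla\theta\|_\infty\lesssim\Theta\lambda_2$. So the integrand is at most
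\[
C\Theta\min\{J^{1/2},\lambda_2\}.
\]
Let $\lambda_*=\max\{\lambda,\lambda_2\}$. On $\sigma\le1/m_1(\lambda_*)$ use the bound $\lambda_2$. Cover the remaining times by the intervals $[1/m_1(2r),1/m_1(r)]$, with $r=2^j\lambda\le\lambda_*$ and $j\ge0$, and use \eqref{smooth} on each. By \eqref{index}, the total is at most a constant times
\begin{equation}\label{layer}
\frac{\Theta\lambda_*}{m_1(\lambda_*)}+\sum_r\frac{\Theta r}{m_1(r)}
\lesssim\frac{\Theta\lambda_*}{m_1(\lambda_*)}
=\frac{\Theta\,m_2(\lambda_*)}{\log^\gamma(e+\lambda_*)}\lesssim\Theta S\log^{-\gamma}S .
\end{equation}
The last step uses $m_2(\lambda_2)=S$ and $m_2(\lambda)\lesssim S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The point $x_0$ was arbitrary. Hence \eqref{dual}, Lemmas \ref{low}--\ref{viscous} and \eqref{gain} give \eqref{omega}.

We then use the logarithmic inequality
\[
\|\nabla u\|_\infty\lesssim1+\|\omega\|_\infty\log\big(e+\|\omega\|_{H^{s-1}}\big).
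\]
To see it, bound each homogeneous dyadic block of $\nabla u$ with $|j|\le j_0$ by $C\|\omega\|_\infty$. The remaining blocks sum to at most $C2^{-cj_0}\|\omega\|_{H^{s-1}}$, and one optimizes in $j_0$. By \eqref{poly} the logarithm is at most $C\log S$, and \eqref{lip} follows.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

The operators $L_i$ are nonnegative Fourier multipliers. The standard energy method \cite{MB} therefore gives a unique solution in the class \eqref{class} on a maximal interval $[0,T^*)$. If $T^*<\infty$, its $H^s$ norm is unbounded. Because of the dissipation, the solution lies in every Sobolev space for $t>0$. We may thus move the initial time slightly forward and assume that it is smooth. This increases the $H^s$ norm of the data by at most one and does not increase $\|\theta_0\|_\infty$.

Write $\mathcal N=\|u_0\|_{H^s}+\|\theta_0\|_{H^s}$ for the size of the original data. Let $N=N_1+\mathcal N$, where $N_1\ge N_0+1$ is a constant. Since $q\ge2$, we can take $N_1$ so large that every $S\ge N^q$ satisfies
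\[
C_*N\log S\le\frac S4,\qquad\|\nabla u_0\|_\infty\le\frac S2 .
\]

Suppose that some $S\ge N^q$ also satisfies
\begin{equation}\label{close}
C_*\Theta\log^{2-\gamma}S\le\frac14 .
\end{equation}
If $\|\nabla u\|_\infty\le S$ on an interval $[0,T]$ with $T<T^*$, then \eqref{lip} improves this to $\|\nabla u\|_\infty\le S/2$. By continuity, $\|\nabla u\|_\infty\le S/2$ on all of $[0,T^*)$. The bounds \eqref{poly} and $\|u(t)\|_2\le N(1+t)$ then control the $H^s$ norm on bounded time intervals. Hence $T^*=\infty$. It remains to arrange \eqref{close}.

If $\gamma>2$, then \eqref{close} holds for
\[
S=\max\Big\{N^q,\ \exp\big((4C_*\Theta)^{\frac1{\gamma-2}}\big)\Big\}.
\]
This proves Theorem \ref{thm1}.

If $0\le\gamma\le2$, take $S=N^q$. Enlarge $N_1$ so that $C_*N^{-1}(q\log N)^{2-\gamma}\le\frac18$ for all $N\ge N_1$. Since $\Theta\le\|\theta_0\|_\infty+1/N$ and $\log N\lesssim\log(e+\mathcal N)$,
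\[
C_*\Theta\log^{2-\gamma}S\le\frac18+C\|\theta_0\|_\infty\log^{2-\gamma}(e+\mathcal N).
\]
The right side is at most $\frac14$ under the hypothesis of Theorem \ref{thm2}, provided $c$ is small. This proves Theorem \ref{thm2}. \qed

\end{document}
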